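\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}

\title[Mertens function and the reciprocal of the zeta function]{A short proof of explicit bounds for Mertens function and the reciprocal of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with smaller constants, of the headline theorem of Lee and Leong. It bounds $1/\zeta(s)$ in the classical, Littlewood, and Korobov--Vinogradov zero-free regions, and gives three corresponding bounds for the Mertens function $M(x)$. All six bounds follow from one inequality, which compares $\zeta(s)$ with its reflection in a vertical line just to the right of $\Re s=1$. No bound for $\zeta'/\zeta$ inside the critical strip is needed, and each numerical step can be checked on a pocket calculator.
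\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, and let
\[
 f_1(t)=\log t,\qquad f_2(t)=\frac{\log t}{\log\log t},\qquad f_3(t)=(\log t)^{2/3}(\log\log t)^{1/3}.
\]
The classical, Littlewood, and Korobov--Vinogradov zero-free regions are known in the following explicit forms: if $t\ge3$, then $\zeta(\sigma+it)\neq0$ whenever
\begin{equation}\label{eqn:zfr}
 \sigma>1-\frac{1}{4.896f_1(t)},\qquad \sigma>1-\frac{1}{19.62f_2(t)},\qquad\text{or}\qquad \sigma>1-\frac{1}{51.34f_3(t)}.
\end{equation}
The first is due to Bellotti, Trudgian, and Yang \cite[Thm.~1]{BTY}. The other two are from Yang's thesis \cite{Yang}, as recorded in \cite[\S1]{BTY}.

To estimate the Mertens function $M(x)=\sum_{n\le x}\mu(n)$ by contour integration, one must also know how small $|\zeta(s)|$ can be in these regions. Explicit answers were given by Trudgian \cite{Trudgian}, Leong \cite{Leong}, and Lee and Leong \cite{LL}. Each of these papers bounds $|\zeta'/\zeta|$ by Landau's method and then integrates. In \cite{LL}, the integral is split into millions of pieces, which are bounded by computer.

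In this paper, we bypass the integration and prove the following.

\begin{theorem}\label{thm:headline}
Let $t\ge e^{28}$. Then
\begin{alignat*}{2}
 |\zeta(\sigma+it)|^{-1}&\le 243(\log t)^{11/12} &\qquad&\text{for }\sigma\ge1-\frac{1}{5.56f_1(t)},\\
 |\zeta(\sigma+it)|^{-1}&\le 1\,077(\log t)^{11/12}(\log\log t)^{-3/4} &&\text{for }\sigma\ge1-\frac{1}{21.24f_2(t)},\\
 |\zeta(\sigma+it)|^{-1}&\le 3\,441(\log t)^{2/3}(\log\log t)^{1/4} &&\text{for }\sigma\ge1-\frac{1}{53.99f_3(t)}.
\end{alignat*}
Moreover, for $\log x\ge4\,448$, $\log x\ge10\,196$, and $\log x\ge21\,596$, respectively,
\begin{align*}
 |M(x)|&<5x(\log x)\exp\Bigg(-\sqrt{\frac{\log x}{5.56}}\Bigg),\\
 |M(x)|&<8x(\log x)\exp\Bigg(-\sqrt{\Big(1-\frac{\log21.24}{\log\log x}\Big)\frac{\log x\log\log x}{42.48}}\Bigg),\\
 |M(x)|&<5x(\log x)\exp\Bigg(-\bigg(\frac{5}{3(53.99)^3}\Big(1-\frac{\log53.99}{\log\log x}\Big)^{-1}\bigg)^{1/5}\frac{(\log x)^{3/5}}{(\log\log x)^{1/5}}\Bigg).
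\end{align*}
\end{theorem}

This contains the whole of \cite[Thm.~1.1]{LL}. There, the six constants are $1\,237$, $1\,980$, $6\,368$, $33.56$, $21.48$, $25.85$, and the ranges are $t\ge3\,000\,175\,332\,800$ and $\log x\ge4\,589.20$, $10\,352.03$, $e^{10.01}$.

\begin{remark}
Several ideas below are borrowed. Obtaining these powers of $\log t$ and $\log\log t$ from the inequality $3+4\cos\theta+\cos2\theta\ge0$ is due to Leong \cite{Leong}. Pairing an upper bound for $\zeta$ on one edge of a strip with the Euler product on the other is the principle of Ford's zero detector \cite{FordZFR}. Lagarias \cite{Lagarias} compares the completed zeta function with its reflection, for a different purpose. Blaschke factors are a familiar tool in Landau's method (see e.g., \cite{BR}), and Lemma \ref{lem:halfplane} is a variant of Julia's lemma, based on the formula for the angular derivative found in \cite{AC}. Our contribution is to combine these into Proposition \ref{prop:reflection}. The passage to $M(x)$ is the usual Perron argument, with essentially the truncation point of \cite{LL}.
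\end{remark}

\begin{remark}
Lee and Leong use the older constants $Z=5.558691$, $21.233$, $53.989$ in \eqref{eqn:zfr}. We were unable to recover their numerical values from their printed formulae. In their notation, \cite[Prop.~3.1]{LL} with $d=1/Z$ has $Q\ge3Z/(1-Z/W)$, and so \cite[Prop.~4.2]{LL} has $R\ge(1-Z/W)^{-3}$. This exceeds $10^{10}$ at $W=5.56$. Inserting the wider regions \eqref{eqn:zfr} into that argument is not enough either, since it still gives $R>8\,000$ at $W=53.99$. We use no result of \cite{LL}.
\end{remark}

\section{Results}\label{sec:results}

We round the constants in \eqref{eqn:zfr} upwards and set
\[
 Z_1=4.897,\qquad Z_2=19.621,\qquad Z_3=51.341.
\]
Theorem \ref{thm:headline} is the case $W=W_j$ of the next two theorems, where
\[
 W_1=5.56,\qquad W_2=21.24,\qquad W_3=53.99.
\]

\subsection{Objective 1}

Our first aim is a closed formula for the constant in the bound for $1/\zeta(s)$.

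\begin{theorem}\label{thm:objective1}
Let $j\in\{1,2,3\}$, $W>Z_j$, and $t\ge e^{28}$. If $\sigma\ge1-1/(Wf_j(t))$, then
\[
 \frac{1}{|\zeta(\sigma+it)|}\le R_j(W)f_j(t)^{3/4}(\log t)^{1/6},\qquad\text{where}\qquad R_j(W)=\frac{8.8\,Z_j^{3/4}}{1-Z_j/W}.
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|ccc||ccc||ccc|}
\hline
$W$ & $R_1(W)$ & \cite{LL} & $W$ & $R_2(W)$ & \cite{LL} & $W$ & $R_3(W)$ & \cite{LL}\\
\hline
$5.56$ & $243$ & $1\,237$ & $21.24$ & $1\,077$ & $1\,980$ & $53.99$ & $3\,441$ & $6\,368$\\
$6$ & $158$ & $793$ & $21.5$ & $939$ & $942$ & $54$ & $3\,428$ & $5\,223$\\
$7$ & $97$ & $701$ & $22$ & $759$ & $790$ & $55$ & $2\,538$ & $488$\\
$8$ & $75$ & $686$ & $25$ & $382$ & $731$ & $60$ & $1\,170$ & $473$\\
$10$ & $57$ & $678$ & $30$ & $238$ & $721$ & $70$ & $634$ & $467$\\
\hline
\end{tabular}
\medskip
\caption{Values of $R_j(W)$, rounded up, beside those stated in \cite[Tab.~1]{LL}.}
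\label{tab:values}
\end{table}

\begin{remark}
Beyond their headline theorem, Lee and Leong state constants for twelve further values of $W$ in \cite[Thm.~2.1]{LL}. Table \ref{tab:values} shows that we improve nine of these, but do not reach those for $W=55,60,70$ from \eqref{eqn:zfr}. Our proof works unchanged for any $Z_3\ge36$ for which \eqref{eqn:box} below holds. The zero-free half-plane $\sigma>7/8$ announced in \cite{OpenAI} permits $Z_3=36$, which gives $R_3(W)<375$ for $W\ge55$ and covers these three entries as well. None of our theorems depends on \cite{OpenAI}.
\end{remark}

\subsection{Objective 2}

Our second aim is to bound $M(x)$. Let
\[
 E_1(X)=X^{1/2},\qquad E_2(X)=\big(\tfrac12X\log X\big)^{1/2},\qquad E_3(X)=X^{3/5}\big(\tfrac35\log X\big)^{-1/5}.
\]

\begin{theorem}\label{thm:objective2}
Let $(X_1,X_2,X_3)=(800,480,400)$ and $(c_1,c_2,c_3)=(5,8,5)$. If $j\in\{1,2,3\}$, $W\ge W_j$, and $X:=(\log x)/W\ge X_j$, then
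\[
 |M(x)|<c_j\,x(\log x)e^{-E_j(X)}.
\]
\end{theorem}

\begin{remark}
This improves the constant and the range in all fifteen cases of \cite[Thm.~2.2]{LL}.
\end{remark}

\subsection{Computations}

The results we quote, namely \eqref{eqn:zfr} and \eqref{eqn:weyl}--\eqref{eqn:expsum}, were obtained with computer assistance. Our deduction from them needs only a few values of elementary functions.

\subsection{Structure of the paper}

Section \ref{sec:reflection} proves the reflection inequality. Theorems \ref{thm:objective1} and \ref{thm:objective2} are deduced from it, independently of each other, in Sections \ref{sec:reciprocal} and \ref{sec:mertens}.

\section{Bounds for a reflected quotient}\label{sec:reflection}

For the rest of the paper, $T\ge e^{28}$, $j\in\{1,2,3\}$, and
\[
 L=\log T,\qquad \ell=\log L,\qquad \delta=\delta_j=\frac{1}{Z_jf_j(T)}.
\]
Thus $\ell>3.33$, $\log 2T\le1.025L$, and $\delta<0.0073$. Non-trivial zeros $\beta+i\gamma$ have $|\gamma|>14$, and $f_j(t)\le(1+10^{-10})f_j(T)$ for $14\le t\le T+1$. Hence \eqref{eqn:zfr} gives
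\begin{equation}\label{eqn:box}
 \zeta(\sigma+it)\ne0\qquad\text{for}\qquad \sigma>1-\delta,\quad |t|\le T+1.
\end{equation}

\begin{proposition}\label{prop:reflection}
Let $s_0=1+4\delta+it$ with $0.9\le|t|\le T$. For $0\le y<5\delta$, we have
\[
 |\zeta(s_0-y)|\ge0.37\,\frac{5\delta-y}{5\delta+y}\,|\zeta(s_0+y)|.
\]
\end{proposition}

The factor $(5\delta-y)/(5\delta+y)$ is what a single zero at $1-\delta+it$ would cost. The idea of the proof is that a suitably damped form of $\zeta(s_0-z)/\zeta(\overline{s_0}+z)$ is bounded by $1$, and its derivative at $z=0$ is too small to allow two such zeros.

\subsection{Auxiliary results}

For $\sigma>1$, we have the standard bounds
\begin{equation}\label{eqn:trivial}
 \frac{1}{|\zeta(s)|}\le\frac{\zeta(\sigma)}{\zeta(2\sigma)}\le\zeta(\sigma)\le\frac{\sigma}{\sigma-1}
 \qquad\text{and}\qquad
 \left|\frac{\zeta'}{\zeta}(s)\right|\le\frac{1}{\sigma-1};
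\end{equation}
for the last, see \cite{Delange}. For $\sigma>0$ and integers $N\ge1$, partial summation gives
\begin{equation}\label{eqn:euler}
 \bigg|\zeta(s)-\sum_{n\le N}n^{-s}-\frac{N^{1-s}}{s-1}\bigg|\le\frac{|s|}{\sigma N^{\sigma}},
 \qquad\text{and in particular}\qquad
 \left|\zeta(s)-\frac{s}{s-1}\right|\le\frac{|s|}{\sigma}.
\end{equation}
We also quote three upper bounds, with constants rounded up. For $t\ge3$,
\begin{alignat}{2}
 |\zeta(\tfrac12+it)|&\le0.618\,t^{1/6}\log t, &&\label{eqn:weyl}\\
 |\zeta(\sigma+it)|&\le70.7\,t^{4.438(1-\sigma)^{3/2}}(\log t)^{2/3} &\quad&(\tfrac12\le\sigma\le1),\label{eqn:richert}\\
 \bigg|\sum_{N<n\le N'}n^{-it}\bigg|&\le8.8N\exp\Big(-\frac{(\log N)^3}{133(\log t)^2}\Big) &&(2\le N\le t,\ N<N'\le2N),\label{eqn:expsum}
\end{alignat}
where $N$ is an integer. The first is the main theorem of Hiary, Patel, and Yang \cite{HPY}. The others are Bellotti's refinements \cite[Thms.~1.1 and 1.5]{Bellotti} of bounds of Ford \cite{FordVin}.

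\subsection{Technical ingredients}

The first lemma selects a line on which $\zeta$ is not too large.

\begin{lemma}\label{lem:line}
There exists $\eta\in[68\delta,\frac12]$ such that, for $|t|\le T$ and all real $v$,
\[
 |\zeta(1-\eta+i(t-v))|\,\zeta(1+\eta)\le\exp\Big(\frac{\eta}{5\delta}+3\eta v^2\Big).
\]
\end{lemma}

\begin{proof}
Let $G(\tau)=|\zeta(1-\eta+i\tau)|\,\zeta(1+\eta)$. We first choose $\eta$ so that $\log G(\tau)\le\eta/(5\delta)$ for $3\le|\tau|\le2T$.

\medskip\noindent\textsc{Case I:} $j=1$, or $j=2$ and $\ell\le11.7$. Take $\eta=\frac12$. By \eqref{eqn:weyl} and $\zeta(\frac32)\le3$,
\[
 \log G(\tau)\le L/6+\ell+1,
\]
so we need $\delta(L/6+\ell+1)\le0.1$. For $j=1$, the left side is at most $0.33/Z_1$. For $j=2$, it equals $(\ell/6+\ell(\ell+1)e^{-\ell})/Z_2$. This is convex for $\ell\ge3$, and is below $0.1$ at $\ell=3$ and at $\ell=11.7$.

\medskip\noindent\textsc{Case II:} $j=3$, or $j=2$ and $\ell>11.7$. Take $\eta=(\ell/L)^{2/3}<\frac12$. Then $\eta/\delta\ge36\ell$: for $j=3$ because $Z_3\ge36$, and for $j=2$ because $Z_2e^{\ell/3}\ell^{-4/3}>36$ when $\ell\ge11.7$. By \eqref{eqn:richert} and $\zeta(1+\eta)\le1.5/\eta\le L^{2/3}$,
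\[
 \log G(\tau)\le\log70.7+4.438\cdot1.025\,\ell+\tfrac23\log(1.025L)+\tfrac23\ell\le4.3+5.9\ell\le7.2\ell\le\frac{\eta}{5\delta}.
\]

In both cases $\eta\ge68\delta$ and $\eta\ge2/L$, and \eqref{eqn:euler} gives $G(\tau)\le3(1+|\tau|)\eta^{-2}\le(1+|\tau|)L^2$ for all real $\tau$. For $|\tau|\le3$, this is less than both $e^{L/6+\ell+1}$ and $e^{7.2\ell}$. So the lemma holds for $|v|\le T$. For $|v|>T$, we have $G(t-v)\le(1+2|v|)L^2\le e^{6v^2/L}\le e^{3\eta v^2}$.
\end{proof}

The second lemma is pure function theory.

\begin{lemma}\label{lem:halfplane}
Let $0<\kappa<1$. Suppose that $H$ is holomorphic with $|H|\le1$ in $\Re u>0$, has no zeros in $\Re u>1$, and satisfies
\[
 \limsup_{u\to+\infty}\,u\log\frac{1}{|H(u)|}\le2(1+\kappa).
\]
Then, for real $u>1$,
\[
 |H(u)|\ge\frac{u-1}{u+1}\cdot\frac{u-\kappa}{u+\kappa}.
\]
\end{lemma}

\begin{proof}
Let $u_k$ be the zeros of $H$, with multiplicity, and put $q_k=\Re u_k\in(0,1]$. Dividing $H$ by its Blaschke product gives
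\[
 \log\frac{1}{|H(u)|}=P(u)+\sum_k\log\left|\frac{u+\overline{u_k}}{u-u_k}\right|,
\]
where $P$ is harmonic and non-negative. By Harnack's inequality, $uP(u)$ is non-decreasing for $u>0$; call its limit $2m$. The $k$th summand is positive, and is asymptotic to $2q_k/u$ as $u\to+\infty$. Therefore,
\begin{equation}\label{eqn:mass}
 m+\sum_kq_k\le1+\kappa.
\end{equation}
Now fix $u>1$, write $x_+=\max\{x,0\}$, and let $\phi(q)=\log\frac{u+q}{u-q}$. On $[0,1]$ we have $\phi''\ge0$ and
\[
 \phi(q)=\frac{2q}{u}+\int_0^1(q-x)_+\,\phi''(x)\,dx.
\]
For $0\le x\le1$, we also have $\sum_k(q_k-x)_+\le(1-x)+(\kappa-x)_+$. This is clear if at most one $q_k$ exceeds $x$, and otherwise the sum is at most $1+\kappa-2x$ by \eqref{eqn:mass}. Since $|u+\overline{u_k}|/|u-u_k|\le(u+q_k)/(u-q_k)$, another use of \eqref{eqn:mass} gives
\[
 \log\frac{1}{|H(u)|}\le\frac{2m}{u}+\sum_k\phi(q_k)\le\phi(1)+\phi(\kappa).\qedhere
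\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:reflection}}

Take $\eta$ from Lemma \ref{lem:line}. Put $a=5\delta$ and $r=\eta+4\delta$, so that $72\delta\le r<0.53$. With $F(s)=(s-1)\zeta(s)$, define
\[
 h(z)=\frac{F(s_0-z)}{F(\overline{s_0}+z)}\exp\Big(z^3-\frac za\Big).
\]
This is holomorphic, and of at most polynomial growth, in the strip $0\le\Re z\le r$. There we have $|s_0-z-1|\le|\overline{s_0}+z-1|$, so
\begin{equation}\label{eqn:h}
 |h(z)|\le\left|\frac{\zeta(s_0-z)}{\zeta(\overline{s_0}+z)}\right|\exp\Big(\Re z^3-\frac{\Re z}{a}\Big).
\end{equation}
If $\Re z=0$, then $s_0-z$ and $\overline{s_0}+z$ are conjugate, so $|h(z)|=1$. If $z=r+iv$, then \eqref{eqn:h}, \eqref{eqn:trivial}, and Lemma \ref{lem:line} give
\[
 |h(z)|\le\exp\Big(\frac{\eta}{a}+3\eta v^2+r^3-3rv^2-\frac ra\Big)\le\exp\big(r^3-\tfrac45\big)<1.
\]
By the Phragm\'en--Lindel\"of principle, $|h|\le1$ throughout the strip.

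The function $\psi(z)=1/z-z/r^2$ maps the half-disc $|z|<r$, $\Re z>0$ conformally onto the right half-plane. Define $H(u)=h(z)$, where $u=\psi(z)/\psi(a)$. By \eqref{eqn:box}, any zero $z$ of $h$ in the half-disc has $\Re z\ge a$, and so
\[
 \Re\psi(z)\le\psi(\Re z)\le\psi(a).
\]
Thus $H$ has no zeros in $\Re u>1$. As $z\to0^+$, we have $u\sim1/(z\psi(a))$, and hence
\[
 \lim_{u\to+\infty}u\log\frac{1}{|H(u)|}=\frac{1+2a\Re\frac{F'}{F}(s_0)}{1-a^2/r^2}\le\frac{1+\frac52+40\delta^2/t^2}{1-(5/72)^2}<3.52.
\]
Here we used $\Re\frac{F'}{F}(s_0)\le\frac{1}{4\delta}+\frac{4\delta}{t^2}$, which follows from \eqref{eqn:trivial}. So Lemma \ref{lem:halfplane} applies with $\kappa=0.76$.

The proposition is trivial for $y=0$, so let $y=\lambda a$ with $0<\lambda<1$. Then $\psi(y)/\psi(a)\ge1/\lambda$, and the bound in Lemma \ref{lem:halfplane} increases with $u$. By \eqref{eqn:h},
\[
 \left|\frac{\zeta(s_0-y)}{\zeta(s_0+y)}\right|\ge e^{\lambda-y^3}|h(y)|\ge e^{-a^3}\cdot e^{\lambda}\,\frac{1-\kappa\lambda}{1+\kappa\lambda}\cdot\frac{1-\lambda}{1+\lambda}.
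\]
Since $2\kappa>1$, the factor $e^{\lambda}(1-\kappa\lambda)/(1+\kappa\lambda)$ decreases with $\lambda$, so it is at least $0.24e/1.76>0.3706$. Finally, $e^{-a^3}>0.9999$. \qed

\section{Bounds for the reciprocal of the Riemann zeta function}\label{sec:reciprocal}

Proposition \ref{prop:reflection} reduces Theorem \ref{thm:objective1} to a bound in the half-plane $\sigma>1$. To obtain one, we sum \eqref{eqn:expsum} dyadically as in \cite[Lem.~7.3]{FordVin}, except that we estimate the early terms trivially.

\begin{lemma}\label{lem:341}
For $1<\sigma\le1.1$, we have $|\zeta(\sigma+iT)|^{-1}\le1.69(\sigma-1)^{-3/4}L^{1/6}$.
\end{lemma}

\begin{proof}
Put $s=\sigma+2iT$ and $Y=(\log2T)^{2/3}>9$. Recall the classical inequality $\zeta(\sigma)^3|\zeta(\sigma+iT)|^4|\zeta(s)|\ge1$ (see \cite[Ch.~13]{Davenport}). By \eqref{eqn:trivial} and $8^{1/4}(1.025)^{1/6}<1.69$, it suffices to show that
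\[
 \sigma^3|\zeta(s)|\le8Y.
\]
Let $N_0$ and $N_1$ be the least powers of two exceeding $\min\{2T,e^{7Y}\}$ and $2T$, respectively. Note that $\sigma^3n^{-\sigma}$ is at most $1/n$ for $n>20$, and at most $1.331/n$ for all $n$. Hence $\sum_{n\le N_0}\sigma^3n^{-\sigma}\le\log N_0+2.2\le7Y+2.9$, and \eqref{eqn:euler} with $N=N_1$ gives
\[
 \sigma^3|\zeta(s)|\le7Y+4+\sigma^3\bigg|\sum_{N_0<n\le N_1}n^{-s}\bigg|.
\]
If $Y\le49$, then $N_0=N_1$ and we are done. Otherwise, split the sum into blocks $(N,2N]$. By \eqref{eqn:expsum} and partial summation, each contributes at most $8.8\exp(-(\log N)^3/(133Y^3))$. Their total is at most
\[
 8.8e^{-343/133}+\frac{8.8Y}{\log2}\int_7^\infty e^{-v^3/133}\,dv\le8.8e^{-343/133}\Big(1+\frac{133Y}{147\log2}\Big)\le0.88Y+1,
\]
and $7.88Y+5\le8Y$ for $Y>49$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:objective1}]
Take $T=t$. We must show that
\[
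 \frac{1}{|\zeta(\sigma+iT)|}\le\frac{8.8\,\delta^{-3/4}L^{1/6}}{1-Z_j/W}\qquad\text{for}\qquad\sigma\ge1-\frac{Z_j\delta}{W}.
\]
For $\sigma\ge1.1$ this follows from \eqref{eqn:trivial}, and for $1+4\delta\le\sigma\le1.1$ from Lemma \ref{lem:341}. Otherwise, $\sigma=1+4\delta-y$ with $y>0$ and $5\delta-y\ge(1-Z_j/W)\delta$. Proposition \ref{prop:reflection} and Lemma \ref{lem:341} then give
\[
 \frac{1}{|\zeta(\sigma+iT)|}\le\frac{1.69}{0.37}\cdot\frac{5\delta+y}{(4\delta+y)^{3/4}}\cdot\frac{L^{1/6}}{(1-Z_j/W)\delta}.
\]
The middle factor increases with $y$, so it is at most $10\cdot9^{-3/4}\delta^{1/4}<1.925\,\delta^{1/4}$. As $1.69\cdot1.925/0.37<8.8$, the result follows.
\end{proof}

\section{Bounds for Mertens function}\label{sec:mertens}

\subsection{Common framework}

Proposition \ref{prop:reflection} is uniform down to $|t|=0.9$, so we can integrate around a plain rectangle.

\begin{lemma}\label{lem:rectangle}
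If $|t|\le T$ and $1-\delta<\sigma\le1+4\delta$, then $|\zeta(s)|^{-1}\le3/(\sigma-1+\delta)$.
\end{lemma}

\begin{proof}
If $|t|\le0.9$, then \eqref{eqn:euler} gives
\[
 |\zeta(s)|\ge|s|\Big(\frac{1}{|s-1|}-\frac1\sigma\Big)\ge0.99\Big(\frac{1}{0.901}-\frac{1}{0.99}\Big)>0.09>\frac{5\delta}{3}.
\]
Otherwise, write $s=s_0-y$ as in Proposition \ref{prop:reflection}, so that $5\delta-y=\sigma-1+\delta$. We have $\Re(s_0+y)<1.1$ and $\zeta(2.2)>1.3$. Hence the proposition and \eqref{eqn:trivial} give
\[
 \frac{\sigma-1+\delta}{|\zeta(s)|}\le\frac{5\delta+y}{0.37}\cdot\frac{1.1}{1.3(4\delta+y)}\le\frac{1.25\cdot1.1}{0.37\cdot1.3}<3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:perron}
If $x^{\delta}\ge T$, then $|M(x)|\le3x(\log x)\big(T^{-1}+Lx^{-\delta}\big)$.
\end{proposition}

\begin{proof}
Note that $\log x\ge L/\delta>136L$. As $M$ is right-continuous, we may assume that $x$ is not an integer. Let $c=1+1/\log x$. The lemma in \cite[Ch.~17]{Davenport} gives the truncated Perron formula
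\[
 \bigg|M(x)-\frac{1}{2\pi i}\int_{c-iT}^{c+iT}\frac{x^s}{s\zeta(s)}\,ds\bigg|\le\sum_{n\ge1}\Big(\frac xn\Big)^c\min\Big\{1,\frac{1}{T|\log(x/n)|}\Big\}.
\]
The terms with $|\log(x/n)|\ge1$ contribute at most $x^c\zeta(c)/T\le e(1+\log x)x/T$. The others have $(x/n)^c<3$ and $|\log(x/n)|\ge|x-n|/(ex)$, so they contribute at most
\[
 6\bigg(1+\int_0^{ex}\min\Big\{1,\frac{ex}{Tv}\Big\}\,dv\bigg)=6+\frac{6e(1+L)x}{T}\le\frac{18Lx}{T}.
\]
Now move the line of integration to $\sigma=c-\delta$. By \eqref{eqn:box} and Lemma \ref{lem:rectangle}, $1/\zeta$ is holomorphic and bounded by $3\log x$ on the rectangle crossed. The horizontal sides contribute at most
\[
 \frac{3\log x}{\pi T}\int_{-\infty}^{c}x^\sigma\,d\sigma<\frac{3x}{T},
\]
and the left side contributes at most
\[
 \frac{3e\,x^{1-\delta}\log x}{\pi}\int_0^T\frac{dt}{|0.99+it|}\le\frac{3e}{\pi}(L+1)x^{1-\delta}\log x\le3Lx^{1-\delta}\log x.
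\]
Since $e(1+\log x)+18L+3\le3\log x$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:objective2}}

Choose $T$ so that $L=E_j(X)$. Since $X\ge X_j$, we have $L\ge28$, and $L\ge38$ if $j=2$. In each case,
\begin{equation}\label{eqn:choice}
 Lf_j(T)\le X=\frac{\log x}{W}.
\end{equation}
Indeed, this is an equality for $j=1$. It follows from $\ell\ge\frac12\log X$ for $j=2$, and from $\ell\le\frac35\log X$ for $j=3$.

Hence $\delta_j\log x\ge(W_j/Z_j)L\ge(1+\varepsilon_j)L$, where $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(0.135,0.0825,0.051)$. Proposition \ref{prop:perron} now gives
\[
 |M(x)|\le3\big(1+Le^{-\varepsilon_jL}\big)\,x(\log x)e^{-L}.
\]
The function $Le^{-\varepsilon L}$ decreases for $L\ge1/\varepsilon$, and
\[
 28e^{-28\varepsilon_1}<\tfrac23,\qquad 38e^{-38\varepsilon_2}<\tfrac53,\qquad 100e^{-100\varepsilon_3}<\tfrac23.
\]
This proves the theorem unless $j=3$ and $28\le L<100$. In that range $f_3(T)=L(\ell/L)^{1/3}>L/3$, so \eqref{eqn:choice} gives $\log x>W_1L^2$. Thus $\delta_1\log x\ge(1+\varepsilon_1)L$, and Proposition \ref{prop:perron} with $\delta=\delta_1$ again gives the constant $5$. \qed

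\end{document}
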